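# The Value of Context: A Proof by Swapping Two Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iakovlev and Liang (2024) show that, under a symmetric prior, the expected gain from tailoring the observed covariates to an individual vanishes as the number of covariates grows. We give a half-page proof that uses only linearity of expectation and a union bound. Its one idea is to swap the types of two covariate vectors. The proof needs only the first of their two assumptions. It also gives a bound that is uniform across agents and has the best possible exponential rate.

## 1 Introduction

> "The theory of probabilities is at bottom only common sense reduced to calculus."
> — Pierre-Simon Laplace, *A Philosophical Essay on Probabilities*

A doctor can decide what to ask each patient, while an algorithm with fixed inputs cannot. How much is this freedom worth to the patient?

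Iakovlev and Liang (2024), henceforth IL, call its worth the *value of context*. In their model an agent's type is an unknown function of many binary covariates, and the evaluator sees whichever fraction of them serves the agent best. Their main result (Theorem 1) is that the expected value of context tends to zero. The difficulty is that the agent picks from exponentially many correlated evaluations.

This paper gives an elementary proof of that result. Swapping the types of two covariate vectors leaves the prior unchanged and barely moves any evaluation. Averaging over swaps shows that the probability that an evaluation exceeds a threshold falls by a fixed factor whenever the threshold rises by one tiny step. Any fixed gap contains exponentially many such steps, so a union bound finishes the proof. The complete argument is in Appendix A and relies on no outside theorem.

We then record what else the argument gives. It does not use IL's assumption linking the priors for different numbers of covariates, and it covers all agents at once. It also identifies the exponential rate of convergence. This rate is slower than the one displayed in IL's proof. The discrepancy does not affect the statement of their Theorem 1, but their comparison of human and black box evaluators (Theorem 2) needs a stronger hypothesis, which we supply in Section 4.2.

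### 1.1 Related Literature

#### 1.1.1 The Value of Context

IL use de Finetti's theorem to reduce to independent types. They make the evaluations independent by a stochastic dominance argument, and identically distributed by a mean-preserving spread. They then apply the Gaussian approximation of Chernozhukov, Chetverikov and Kato (2013) and a bound on Gaussian maxima. We keep their use of Lipschitz continuity to pass from payoffs to evaluations, and need none of the other steps. We know of no other published proof of the theorem.

#### 1.1.2 Random Functions and Sampling

A Chernoff bound and a union bound show that a uniformly random Boolean function is nearly balanced on every large subcube; see Reshef and Vadhan (2010, Section 4.1). Our union bound is the same as theirs.

That argument adapts to IL's setting, and is the shortest route to their theorem that we know of from existing results. One conditions on the unordered list of types and cites Hoeffding's (1963) inequality for sampling without replacement, or a later bound for exchangeable variables (Barber, 2024; Lee and Kim, 2026). The citation then carries the difficulty. Written out, Hoeffding's route requires a comparison of sampling with and without replacement, an estimate of a moment generating function, and an optimized exponential Markov inequality. Lemma A.1 replaces the conditioning and all three of these steps with one averaging argument.

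#### 1.1.3 Concentration by Coupling

Two ideas behind the lemma come from earlier work. Chatterjee (2007, Proposition 1.1) uses a random transposition to prove concentration, through a differential inequality for the moment generating function. Arratia and Baxendale (2015, Lemma 2.1) obtain and iterate a one-step inequality between tail probabilities for variables with a bounded size-bias coupling.

Lemma A.1 is a variant of their inequality. We derive it directly from a transposition and center it at the realized average type, so that neither size biasing nor conditioning is needed. The resulting tail bound is weaker than Hoeffding's in its constants. Its advantage is the brevity of its proof.

## 2 Model

The model is IL's.

### 2.1 Setup

An agent has covariates $\mathbf{x}_n\in\{0,1\}^n$ and type $y=f(\mathbf{x}_n)$, where $f:\{0,1\}^n\to[-\overline y,\overline y]$. The first $s$ covariates are *standard*, with $s$ fixed. Those indexed by $\mathcal N=\{s+1,\dots,n\}$ are *nonstandard*. An evaluation $\hat y$ gives the agent the payoff $u(\hat y,y)$, where $u$ is Lipschitz with constant $L$. We take $\overline y>0$, since otherwise there is nothing to prove.

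### 2.2 Evaluation of the Agent

For $H\subseteq\mathcal N$, let the *cell* $C_H(\mathbf{x}_n)$ consist of the $2^{n-s-|H|}$ vectors that match $\mathbf{x}_n$ on the standard covariates and on $H$. An evaluator who sees these covariates reports $\hat y(H)$, the average of $f$ over the cell.

The human evaluator can see at most $h_n=\lfloor\alpha_h n\rfloor$ nonstandard covariates, where $0\le\alpha_h<1$. Every cell available to her therefore has at least
$$N=2^{\,n-s-h_n}\ \ge\ 2^{(1-\alpha_h)n-s}$$
elements.

### 2.3 Value of Context

**Definition 1.** The *value of context* and the *expected value of context* are
$$v(f,\mathbf{x}_n)=\max_{H\subseteq\mathcal N,\ |H|\le h_n}u(\hat y(H),y)-u(\hat y(\varnothing),y),\qquad V(n,\mathbf{x}_n)=\mathbb E[v(f,\mathbf{x}_n)].$$
The expectation is over the agent's prior on $f$.

### 2.4 Model Uncertainty

**Assumption 1 (Exchangeability).** Fix any values of the standard covariates. The joint distribution of the types of the $2^{n-s}$ vectors with those values is invariant under all permutations of these vectors.

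**Assumption 2 (Constant Unpredictability).** For $n<n'$, the list of types in Assumption 1 for $n$ is distributed as the first $2^{n-s}$ entries of the list for $n'$.

IL impose both assumptions. We use the second only in Section 4.2.

## 3 Main Result

### 3.1 Example

Let $n=2$ and $s=0$. Two of the four covariate vectors, chosen uniformly at random, have type 1, and the others have type 0. The agent reveals $x_1=1$.

His evaluation rises from $1/2$ to $1$ only if both high types lie in his cell. From that arrangement, four different swaps lead to an arrangement with evaluation $1/2$. From each of those, only one swap leads back. Swaps preserve probability, so the evaluation $1/2$ is four times as likely as the evaluation $1$. The general proof exploits the same imbalance between moving toward the overall average and moving away from it.

### 3.2 The Expected Value of Context

**Theorem 1.** *Under Assumption 1, $\lim_{n\to\infty}V(n,\mathbf{x}_n)=0$ for every $\mathbf{x}\in\{0,1\}^\infty$, where $\mathbf{x}_n$ denotes the first $n$ entries of $\mathbf{x}$.*

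This is IL's Theorem 1 with Assumption 2 removed.

To see why it holds, rescale types to $[0,1]$ and let $D$ be the change in the evaluation caused by revealing a given set of covariates. A swap moves $D$ by at most $1/N$, and averaging over swaps gives
$$(1+t)\,\mathbb P(D>t)\le\mathbb P(D>t-1/N).$$
There are about $\varepsilon N$ steps of length $1/N$ between $\varepsilon$ and $2\varepsilon$, and each divides the tail probability by at least $1+\varepsilon$. Hence $\mathbb P(D>2\varepsilon)$ is doubly exponentially small in $n$, while the agent has at most $2^n$ sets to choose from.

## 4 Extensions

### 4.1 Max Value of Context across Agents

Taking the union bound over the cells of all agents gives an explicit form of IL's Corollary 1.

**Corollary 1.** *Under Assumption 1, for every $n>s$ and every integer capacity $h_n\ge0$,*
$$\mathbb E\Big[\max_{\mathbf{x}_n}v(f,\mathbf{x}_n)\Big]\le 12L\overline y\,\sqrt{n/N}.$$

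Thus the capacity need not be a fixed fraction of $n$. The expected value of context vanishes whenever $n-h_n-\log_2 n\to\infty$. Reshef and Vadhan (2010) find the same threshold for uniformly random functions.

The power of $N$ cannot be improved.

**Proposition 1.** *Let $s=0$, $1\le h_n\le n$ and $u(\hat y,y)=\hat y$. If the values of $f$ are independent and uniform on $\{-1,1\}$, then $V(n,\mathbf{x}_n)\ge(24N)^{-1/2}$.*

IL's proof (their Section 3.2 and Appendix A.2.4) displays an upper bound of order $\sqrt n/N$, which Proposition 1 rules out. Their bound on the Gaussian maximum uses the variance where the standard deviation is required.

### 4.2 Human versus Black Box

The black box sees a fixed set $B$ of $b_n=\lfloor\alpha_b n\rfloor$ nonstandard covariates, where $\alpha_h<\alpha_b<1$. Let $u(\hat y,y)=\phi(\hat y)$, where $\phi$ is twice continuously differentiable and $|\phi''|\ge c>0$.

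In IL's terminology, the agent *prefers the black box* if
$$\mathbb E\Big[\max_{|H|\le h_n}\phi(\hat y(H))\Big]<\mathbb E[\phi(\hat y(B))],$$
and *prefers the human* if
$$\mathbb E\Big[\min_{|H|\le h_n}\phi(\hat y(H))\Big]>\mathbb E[\phi(\hat y(B))].$$
Their Theorem 2 asserts that, for large $n$, the first holds when $\phi$ is convex and the second when $\phi$ is concave. The condition $\alpha_b>\alpha_h$ is not enough for this.

**Example 1.** Take the prior of Proposition 1, with $\alpha_h>0$ and $\phi(z)=z+z^2$. The black box gives expected payoff $2^{b_n-n}$. Since $\phi(z)\ge z$ and $\mathbb E[\hat y(\varnothing)]=0$, the best-case human gives at least $(24N)^{-1/2}$. If $\alpha_b<(1+\alpha_h)/2$, the latter is larger for all large $n$, so the agent does not prefer the black box. Replacing $\phi$ by $-\phi$ gives a counterexample in the concave case.

Above this threshold, IL's asymptotic conclusions hold.

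**Proposition 2.** *Suppose Assumptions 1 and 2 hold and $\alpha_b>(1+\alpha_h)/2$. Suppose also that two distinct vectors in $C_\varnothing(\mathbf{x}_n)$ have different types with positive probability. Then for all sufficiently large $n$:*

*(a) if $\phi$ is convex, the agent prefers the black box;*

*(b) if $\phi$ is concave, the agent prefers the human.*

## 5 Relaxing the Assumptions on the Prior

### 5.1 Covariates Do Not Determine the Type

IL's Theorem A.1 allows the type to be random given the covariates, and imposes exchangeability on its conditional means. Let $f$ denote the conditional mean function. The realized type enters our proof only through inequality (A.1), which holds for every $y$. The same proof therefore gives this generalization.

### 5.2 Some Covariates Are Irrelevant

Suppose $f$ depends only on the standard covariates and a set $R$ of $r_n=\lfloor\alpha_r n\rfloor$ others, and satisfies Assumption 1 as a function of these. Then $\hat y(H)=\hat y(H\cap R)$. Corollary 1, applied with $s+r_n$ covariates, gives
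$$V(n,\mathbf{x}_n)\le12L\overline y\sqrt{(s+r_n)\,2^{h_n-r_n}}.$$
This tends to zero when $\alpha_h<\alpha_r$, which recovers IL's Proposition 2.

## 6 Conclusion

The expected value of context vanishes because the prior is invariant under swaps, and because each cell is much larger than the logarithm of the number of cells. The proof uses nothing else about the cells. In particular, the correlations between evaluations never need to be examined.

## Appendix A: Proof of Theorem 1

### A.1 Swapping Two Types

**Lemma A.1.** *Let $(g(a))_{a\in\Omega}$ be a finite exchangeable family of random variables in $[0,1]$, and let $C\subseteq\Omega$ be a fixed set with $|C|\ge N>0$. Let $Z$ and $Z_\varnothing$ be the averages of $g$ over $C$ and $\Omega$, and put $D=Z-Z_\varnothing$. Then for every $t\ge0$,*
$$(1+t)\,\mathbb P(D>t)\le\mathbb P(D>t-1/N).$$

*Proof.* Let $I\le J$ be the indicators of $\{D>t\}$ and $\{D>t-1/N\}$, viewed as functions of $g$. Fix $a,a'\in\Omega$, and let $g^*$ be $g$ with its values at $a$ and $a'$ swapped. The swap preserves $Z_\varnothing$ and changes $Z$ by at most $1/N$, so $g(a)I(g)\le g^*(a')J(g^*)$. Since $g^*$ has the same distribution as $g$,
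$$\mathbb E[g(a)I]\le\mathbb E[g(a')J].$$
Averaging over $a\in C$ and $a'\in\Omega$ gives $\mathbb E[ZI]\le\mathbb E[Z_\varnothing J]$. Using this and then $Z_\varnothing\le1$,
$$t\,\mathbb E[I]\ \le\ \mathbb E[(Z-Z_\varnothing)I]\ \le\ \mathbb E[Z_\varnothing(J-I)]\ \le\ \mathbb E[J]-\mathbb E[I].\qquad\blacksquare$$

### A.2 Concluding the Proof

Put $g=(f+\overline y)/(2\overline y)$ on $\Omega=C_\varnothing(\mathbf{x}_n)$. For $|H|\le h_n$, let $D_H$ be the variable $D$ of the lemma for $C=C_H(\mathbf{x}_n)$. Then $\hat y(H)-\hat y(\varnothing)=2\overline yD_H$, so
$$0\le v(f,\mathbf{x}_n)\le2L\overline y\max_{|H|\le h_n}|D_H|.\tag{A.1}$$

Fix $\varepsilon>0$ and let $m=\lfloor\varepsilon N\rfloor$. Applying the lemma at $t=\varepsilon+j/N$ for $j=1,\dots,m$ gives
$$\mathbb P(D_H>2\varepsilon)\le\mathbb P(D_H>\varepsilon+m/N)\le(1+\varepsilon)^{-m}.$$
Replacing $g$ by $1-g$ gives the same bound for $-D_H$. There are at most $2^n$ sets $H$, and $|D_H|\le1$, so a union bound yields
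$$\mathbb E\Big[\max_{|H|\le h_n}|D_H|\Big]\le2\varepsilon+2\cdot2^n(1+\varepsilon)^{-\lfloor\varepsilon N\rfloor}.\tag{A.2}$$
The last term tends to zero because $N/n\to\infty$. Since $\varepsilon$ is arbitrary, (A.1) gives $V(n,\mathbf{x}_n)\to0$. $\blacksquare$

## Appendix B: Proofs for Results in Section 4

### B.1 Proof of Corollary 1

The variable $D_H$ depends on $(H,\mathbf{x}_n)$ only through the cell $C_H(\mathbf{x}_n)$. In a cell, each coordinate is 0, 1 or free, so there are at most $3^n$ cells across all agents. The argument for (A.1) and (A.2) therefore gives
$$\mathbb E\Big[\max_{\mathbf{x}_n}v(f,\mathbf{x}_n)\Big]\le2L\overline y\Big(2\varepsilon+2\cdot3^n(1+\varepsilon)^{-\lfloor\varepsilon N\rfloor}\Big).$$
Take $\varepsilon=2\sqrt{n/N}$, so that the claimed bound is $6L\overline y\varepsilon$.

If $\varepsilon\ge1$, the claim follows from $v\le2L\overline y$. If $\varepsilon<1$, then $1+\varepsilon\ge2^\varepsilon$ and $\varepsilon\lfloor\varepsilon N\rfloor\ge4n-1$. Hence
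$$2\cdot3^n(1+\varepsilon)^{-\lfloor\varepsilon N\rfloor}\le4(3/16)^n\le2\cdot2^{-n/2}\le\varepsilon,$$
where the last step uses $N\le2^n$. $\blacksquare$

### B.2 Proof of Proposition 1

Fix $H$ with $|H|=h_n$ and let $W=\hat y(H)-\hat y(\varnothing)$. This is a weighted sum of independent fair signs. Expanding its powers gives
$$\mathbb E[W]=0,\qquad \mathbb E[W^2]=\frac1N-\frac1{2^n}\ge\frac1{2N},\qquad\mathbb E[W^4]\le3\,\mathbb E[W^2]^2.$$
By Hölder's inequality, $\mathbb E[W^2]\le\mathbb E[|W|]^{2/3}\,\mathbb E[W^4]^{1/3}$, so $\mathbb E|W|\ge(6N)^{-1/2}$. The agent may reveal either $H$ or nothing, and thus
$$V(n,\mathbf{x}_n)\ge\mathbb E[\max\{W,0\}]=\tfrac12\mathbb E|W|\ge(24N)^{-1/2}.\qquad\blacksquare$$

### B.3 Proof of Proposition 2

*(a)* Let $\Omega=C_\varnothing(\mathbf{x}_n)$. For distinct $a,a'\in\Omega$, put $\sigma^2=\frac12\mathbb E[(f(a)-f(a'))^2]>0$. By Assumptions 1 and 2, this number depends neither on the pair nor on $n$.

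Write $W=\hat y(B)-\hat y(\varnothing)=\sum_{a\in\Omega}w_af(a)$. The weights satisfy $\sum_aw_a=0$ and $\sum_aw_a^2=(2^{b_n}-1)2^{s-n}$. By exchangeability, $\mathbb E[\phi'(\hat y(\varnothing))f(a)]$ does not depend on $a$, so $\mathbb E[\phi'(\hat y(\varnothing))W]=0$. Exchangeability also gives $\mathbb E[W^2]=\sigma^2\sum_aw_a^2$. By Taylor's theorem,
$$\mathbb E[\phi(\hat y(B))]-\mathbb E[\phi(\hat y(\varnothing))]\ge\frac{c\sigma^2}{2}\,(2^{b_n}-1)\,2^{s-n}.$$

The right side is of order $2^{-(1-\alpha_b)n}$. By Corollary 1, the best-case human improves on the same benchmark by $O(\sqrt n\,2^{-(1-\alpha_h)n/2})$. This is eventually smaller, because $1-\alpha_b<(1-\alpha_h)/2$.

*(b)* Apply part (a) to $-\phi$. $\blacksquare$

## References

Arratia, R. and P. Baxendale (2015). "Bounded size bias coupling: a Gamma function bound, and universal Dickman-function behavior." *Probability Theory and Related Fields* 162. arXiv:1306.0157.

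Barber, R. F. (2024). "Hoeffding and Bernstein inequalities for weighted sums of exchangeable random variables." arXiv:2404.06457.

Chatterjee, S. (2007). "Stein's method for concentration inequalities." *Probability Theory and Related Fields* 138. arXiv:math/0604352.

Chernozhukov, V., D. Chetverikov and K. Kato (2013). "Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors." *Annals of Statistics* 41, 2786–2819.

Hoeffding, W. (1963). "Probability inequalities for sums of bounded random variables." *Journal of the American Statistical Association* 58, 13–30.

Iakovlev, A. and A. Liang (2024). "The Value of Context: Human versus Black Box Evaluators." arXiv:2402.11157.

Lee, S. and I. Kim (2026). "A Sharper Hoeffding Bound for Weighted Sums of Exchangeable Random Variables." arXiv:2608.04900.

Reshef, Y. and S. Vadhan (2010). "On Extractors and Exposure-Resilient Functions for Sublogarithmic Entropy." arXiv:1003.4029.
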